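# A short proof of the correspondence between hollow vortices and minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traizet proved that, under a finiteness hypothesis, solutions of the hollow vortex problem with $|\nabla u|<1$ correspond bijectively to minimal graphs bounded by horizontal symmetry curves. We give a short proof that uses no minimal surface theory. We extend the change of variables across the vortices to a monotone map of the whole plane. Such a map is a homeomorphism unless its image lies in a half-plane, and Liouville's theorem for the Neumann problem excludes this case. The proof also removes the finiteness hypothesis.

## 1. Introduction

We identify $\mathbb R^2$ with $\mathbb C$, so that $\nabla u=u_x+iu_y$, and write $a\cdot b$ for the Euclidean inner product. A *smooth domain* is a connected open set that, near each boundary point, is the region on one side of a smooth graph. Its inner unit normal is $\nu$.

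We consider two problems on unbounded smooth domains with nonempty boundary. The *hollow vortex problem* asks for $(\Omega,u)$, with $u\in C^\infty(\overline\Omega)$, such that

$$
\begin{cases}
\Delta u=0 \text{ and } |\nabla u|<1 &\text{in }\Omega,\\
u \text{ is locally constant and } |\nabla u|=1&\text{on }\partial\Omega .
\end{cases}\tag{V}
$$

The *minimal graph problem* asks for $(\widehat\Omega,v)$, with $v$ smooth in $\widehat\Omega$ and continuous up to the boundary, such that

$$
\begin{cases}
\operatorname{div}\big(\nabla v/\sqrt{1+|\nabla v|^2}\,\big)=0 &\text{in }\widehat\Omega,\\
v \text{ is locally constant and } \partial_\nu v\to\pm\infty&\text{on }\partial\widehat\Omega .
\end{cases}\tag{M}
$$

Here $\partial_\nu v$ is the derivative along the normal lines, and the limit is uniform on compact subsets of the boundary. The boundary constants and signs may depend on the boundary component. We identify solutions that differ by a translation of the plane.

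### Previous results

Traizet [T2, Theorem 1] proved that the solutions of (V) and (M) are in bijection when the domains satisfy the following hypothesis.

> **(H)** The domain has finitely many boundary components; or it is invariant under a translation, with finitely many boundary components in the quotient; or it is invariant under two independent translations.

He had earlier treated positive solutions with zero boundary values, under a "non-thinning" hypothesis on the complement of the domain [T1]. That work followed an analogy found by Hauswirth, Hélein and Pacard [HHP]. The correspondence, or its local form, has since been used in [JK, OW, FSV]. I know of no proof of the global statement other than Traizet's.

His proof constructs a map $\psi:\Omega\to\mathbb C$ from the Weierstrass representation, and proves it injective using the concavity of $\Omega$. The hard step is to show that $\psi(\Omega)$ has no boundary other than $\psi(\partial\Omega)$. In [T2, Appendix A] this step uses (H), the theory of divergence lines, a nonexistence theorem of Mazet, a flux computation, and the catenoid barrier argument of Hoffman and Meeks. The converse direction uses the smoothness of the minimal surface up to its boundary.

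### What is new

Call a map $T:\mathbb C\to\mathbb C$ *rigid off $D$* if it is continuous on $\mathbb C$, smooth in $D$, and the restriction of $T-\mathrm{id}$ to $\mathbb C\setminus D$ is locally constant. Such a map moves each hole of $D$ by a translation.

**Theorem.** *Let $(\Omega,u)$ solve (V). There is a map $\psi$, rigid off $\Omega$ and unique up to an additive constant, with*
$$d\psi=\tfrac12\big(dz-(u_x+iu_y)^2\,d\bar z\big)\quad\text{in }\Omega .$$
*It is a homeomorphism of $\mathbb C$ onto $\mathbb C$, and*
$$(\Omega,u)\longmapsto(\widehat\Omega,v)=\big(\psi(\Omega),\,u\circ\psi^{-1}\big)$$
*is a bijection from the solutions of (V) to the solutions of (M). Moreover, $\Omega$ satisfies (H) if and only if $\widehat\Omega$ does.*

On $\Omega$, the map $\psi$ is Traizet's, so this contains [T2, Theorem 1]. It also gives $\partial\widehat\Omega=\psi(\partial\Omega)$ with no finiteness or non-thinning hypothesis. For positive solutions with zero boundary values, Traizet expected this but left it open [T1, remark after Theorem 9].

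The main simplification is that the whole of the hard step is replaced by Lemmas 3 and 4 below, each proved in a few lines. We also need neither concavity, nor the Weierstrass representation, nor boundary regularity for minimal surfaces. Beyond calculus and elementary function theory, we use two textbook facts.

* *Invariance of domain:* a continuous injection $\mathbb C\to\mathbb C$ is an open map.
* *Boundary regularity:* a harmonic function that is continuous up to a smooth boundary arc, and constant on it, is smooth up to that arc [GT, §6.4].

## 2. Local formulas

The formulas of this section are classical. The matrix $B_q$ below is the differential of the map used in Nitsche's proof of Bernstein's theorem; see [N], [O, §§3–5] and [T2, §2].

The relations
$$q=\frac{2p}{1-|p|^2},\qquad p=\frac{q}{1+W},\qquad W=\sqrt{1+|q|^2}=\frac{1+|p|^2}{1-|p|^2}\tag{1}$$
define a bijection between the points $p$ of the open unit disc and the points $q\in\mathbb C$. Define symmetric real-linear maps of the plane by
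$$A_p\xi=\frac{\xi-p^2\bar\xi}{2}=\frac{1+|p|^2}{2}\,\xi-(p\cdot\xi)\,p,\qquad B_q\xi=\xi+\frac{\xi+(q\cdot\xi)\,q}{W}.$$
In the directions $p$ and $ip$, the eigenvalues of $A_p$ are $\frac{1-|p|^2}2$ and $\frac{1+|p|^2}2$, and those of $B_q$ are $1+W$ and $1+\frac1W$. Hence
$$A_p>0,\qquad B_q=A_p^{-1}>I,\qquad B_q\,p=q,\qquad B_q(ip)=iq/W.\tag{2}$$

**The equations correspond.** Let $p,q$ be functions related by (1). Let $F$ be a diffeomorphism between open sets with $DF=B_q$, and let $v=u\circ F$. By (2) and the chain rule,
$$(\nabla u)\circ F=p\iff\nabla v=q.\tag{3}$$
When these hold, the last identity in (2) says that
$$F^*(u_x\,dy-u_y\,dx)=(v_x\,dy-v_y\,dx)/W.$$
Taking exterior derivatives gives
$$\Delta u=0\iff\operatorname{div}(\nabla v/W)=0.\tag{4}$$

**Two closed forms.** If $u$ is harmonic, then $p=\nabla u$ is antiholomorphic. So the form
$$\alpha=A_p\,dz-dz=-\tfrac12(dz+p^2d\bar z)=-\tfrac12(1-|p|^2)\,dz-p\,du\tag{5}$$
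is closed, and its primitives are harmonic.

If $v(w)$ solves the minimal surface equation and $q=\nabla v$, then
$$\beta=B_q\,dw-dw=\frac{dw+q\,dv}{W}\tag{6}$$
is closed. Indeed, write $w=x+iy$. Since $(1+v_x^2)/W=W-v_y^2/W$, the curl of $\operatorname{Re}\beta$ is
$$\partial_x\frac{v_xv_y}{W}-\partial_y\frac{1+v_x^2}{W}=\operatorname{div}\Big(v_y\frac{\nabla v}W\Big)-W_y=v_y\operatorname{div}\frac{\nabla v}{W}=0.$$
For $\operatorname{Im}\beta$, exchange $x$ and $y$.

## 3. Four lemmas

Throughout this section, $D$ is a smooth domain.

**Lemma 1.** *Let $\omega$ be a smooth closed complex-valued $1$-form on $D$. Suppose that near each boundary point it has a primitive that tends to $0$ at $\partial D$. Then there is a map $T$, rigid off $D$ and unique up to an additive constant, with $dT=dz+\omega$ in $D$.*

*Proof.* We seek a continuous function $G=T-\mathrm{id}$ that is a primitive of $\omega$ in $D$ and is locally constant on $\mathbb C\setminus D$. Such a function exists near every point of the plane: near a boundary point, extend the given primitive by $0$. The difference of two such functions is locally constant, since near a boundary point it is continuous and constant on each side. As $\mathbb C$ is simply connected, the monodromy principle gives a global $G$, unique up to a constant. ∎

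The next lemma adapts the segment argument of [T2]. Because $T$ is defined on the whole plane, the argument becomes local, and the shape of the holes plays no role.

**Lemma 2.** *Let $T$ be rigid off $D$. If $DT>0$ in $D$, then $T$ is strictly monotone:*
$$(T(b)-T(a))\cdot(b-a)>0\quad\text{for all }a\ne b\text{ in }\mathbb C.$$
*If $DT\ge I$ in $D$, then the left side is at least $|b-a|^2$.*

*Proof.* For a unit vector $e$, put $h(t)=T(a+te)\cdot e$. We must show that $h$ is strictly increasing in the first case, and that $h(t)-t$ is nondecreasing in the second. Both properties are local in $t$. So we may work on a segment along which $T-\mathrm{id}$ takes at most one value outside $D$.

Cut any subsegment at its first and last points outside $D$, if there are any. Between these two points, the increment of $h$ equals the increment of $t$. The interiors of the remaining pieces lie in $D$. There $h'=(DT\,e)\cdot e$ is positive in the first case and at least $1$ in the second. ∎

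Lemma 3 is a special case of standard facts about monotone operators (compare [R]). Lemma 4 is the classical logarithmic cutoff argument.

**Lemma 3.** *A continuous, strictly monotone map $T:\mathbb C\to\mathbb C$ whose image lies in no half-plane is a homeomorphism onto $\mathbb C$.*

*Proof.* Suppose that $T$ is not proper. Then there is a sequence with $|z_n|\to\infty$, $T(z_n)\to a$ and $z_n/|z_n|\to e$. Divide the inequality $(T(z_n)-T(z))\cdot(z_n-z)\ge0$ by $|z_n|$ and let $n\to\infty$. This gives $(a-T(z))\cdot e\ge0$ for every $z$, so the image lies in a half-plane, a contradiction.

Thus $T$ is proper, and its image is closed. It is also injective, hence open by invariance of domain. Therefore it is onto, and is a homeomorphism. ∎

**Lemma 4.** *If $f\in C^\infty(\overline D)$ is harmonic and bounded below, and $\partial_\nu f=0$ on $\partial D$, then $f$ is constant.*

*Proof.* We may assume $f\ge1$. Then $h=\log f$ satisfies $\Delta h=-|\nabla h|^2$ and $\partial_\nu h=0$. For a compactly supported Lipschitz function $\eta$ on $\mathbb C$, integration by parts gives
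$$\int_D\eta^2|\nabla h|^2=2\int_D\eta\,\nabla\eta\cdot\nabla h .$$
By Cauchy–Schwarz, $\int_D\eta^2|\nabla h|^2\le4\int_{\mathbb C}|\nabla\eta|^2$. Take $\eta=1$ for $|z|\le R$, $\eta=2-\log|z|/\log R$ for $R\le|z|\le R^2$, and $\eta=0$ beyond. Then
$$\int_{D\cap\{|z|<R\}}|\nabla h|^2\le \frac{8\pi}{\log R}.$$
Letting $R\to\infty$ gives $\nabla h=0$. ∎

We also use the following observation.

> $(*)$ If a homeomorphism $T$ of $\mathbb C$ is rigid off $D$ and $z_0\in\partial D$, then near $T(z_0)$ the set $T(D)$ coincides with the translate $D+c$, where $c=T(z_0)-z_0$.

Indeed, for a small disc $U$ around $z_0$ we have $T(U)\setminus T(D)=(U\setminus D)+c$. So the two sets agree in $T(U)\cap(U+c)$. In particular, $T(D)$ is a smooth domain, and the normals at $z_0$ and $T(z_0)$ are equal.

## 4. Proof of the theorem

### Step 1. From (V) to (M)

Let $(\Omega,u)$ solve (V), and put $p=\nabla u$. The closed form $\alpha$ is smooth on $\overline\Omega$. By the last expression in (5), it vanishes on vectors tangent to $\partial\Omega$, so its local primitives are constant along the boundary. Lemma 1 gives $\psi$, with $D\psi=A_p>0$ in $\Omega$. By Lemma 2, $\psi$ is strictly monotone.

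For each unit vector $e$, the function $\psi\cdot e$ is harmonic in $\Omega$ and smooth up to the boundary. It is nonconstant because $A_p>0$. On $\partial\Omega$ we have $p=\pm\nu$, and therefore
$$\partial_\nu\psi=\tfrac12(\nu-\nu^2\bar\nu)=0 .$$
By Lemma 4, $\psi\cdot e$ is not bounded below. So the image of $\psi$ lies in no half-plane, and by Lemma 3, $\psi$ is a homeomorphism of $\mathbb C$.

It follows that $\widehat\Omega=\psi(\Omega)$ is an unbounded domain with boundary $\psi(\partial\Omega)$. It is smooth by $(*)$. The function $v=u\circ\psi^{-1}$ is smooth in $\widehat\Omega$, continuous up to the boundary, and locally constant on the boundary. By (3) and (4), applied to $F=\psi^{-1}$, it solves the minimal surface equation, and
$$(\nabla v)\circ\psi=\frac{2p}{1-|p|^2}.\tag{7}$$
As $w$ tends to a boundary point $\psi(z_0)$, the vector $p(\psi^{-1}(w))$ tends to $\pm\nu(z_0)$. By $(*)$, this is a unit normal to $\partial\widehat\Omega$ at $\psi(z_0)$. Hence $\partial_\nu v\to\pm\infty$, locally uniformly, and $(\widehat\Omega,v)$ solves (M).

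### Step 2. From (M) to (V)

Let $(\widehat\Omega,v)$ solve (M), and put $q=\nabla v$. We first check that Lemma 1 applies to the closed form $\beta$.

Near a boundary point, use normal coordinates $w=\gamma(s)+r\nu(s)$ with $|s|\le\delta$ and $0\le r\le\delta$. Replacing $v$ by $\pm v+\text{const}$ does not change $\beta$. So, for small $\delta$, we may assume that $v=0$ for $r=0$ and that $v_r\ge1$ for $r>0$.

Then $t=v$ can replace $r$ as a coordinate for $0\le t<\delta$. This change of coordinates is a homeomorphism, is a diffeomorphism for $t>0$, and satisfies $r\le t$. Substituting $dr=(dt-v_s\,ds)/v_r$ in (6) gives
$$\beta=\frac{v_rw_s-v_sw_r}{Wv_r}\,ds+\Big(\frac{w_r}{Wv_r}+\frac qW\Big)dt.\tag{8}$$
The second coefficient has modulus at most $2$. Since $v_r$ and $v_s$ are $O(W)$, the first coefficient is $O(1/v_r)$. It is therefore bounded, and tends to $0$ uniformly as $t\to0$. So a primitive of $\beta$ on the rectangle $|s|<\delta$, $0<t<\delta$ is Lipschitz in $(s,t)$, and its continuous extension to $t=0$ is constant. Subtracting that constant gives the required primitive.

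Lemma 1 now gives a map $F$, rigid off $\widehat\Omega$, with $DF=B_q>I$ in $\widehat\Omega$. By Lemma 2,
$$(F(b)-F(a))\cdot(b-a)\ge|b-a|^2.\tag{9}$$
In particular, $F(te)\cdot e\to+\infty$ as $t\to+\infty$, for every unit vector $e$. By Lemma 3, $F$ is a homeomorphism of $\mathbb C$.

By $(*)$, $\Omega=F(\widehat\Omega)$ is a smooth domain. It is unbounded and has nonempty boundary. The function $u=v\circ F^{-1}$ is harmonic by (3) and (4). It is continuous on $\overline\Omega$ and locally constant on $\partial\Omega$, hence smooth on $\overline\Omega$. Finally,
$$|\nabla u|\circ F=\frac{|q|}{1+\sqrt{1+|q|^2}}$$
is less than $1$ in $\widehat\Omega$ and tends to $1$ at the boundary. Thus $(\Omega,u)$ solves (V).

### Step 3. The constructions are inverse

In Step 1, the map $\psi^{-1}$ is rigid off $\widehat\Omega$ and has differential $B_{\nabla v}$ in $\widehat\Omega$. By the uniqueness in Lemma 1, it equals the map $F$ of Step 2 up to a constant. Likewise, in Step 2, the map $F^{-1}$ is rigid off $\Omega$ and has differential $A_{\nabla u}$ in $\Omega$, so it equals $\psi$ up to a constant. Both constructions respect translations. This proves the bijection.

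### Step 4. The bijection preserves (H)

Since $\psi$ is a homeomorphism of the plane, it preserves the number of boundary components. For the periodic cases, we show that $\psi$ conjugates the translations preserving $\Omega$ to those preserving $\widehat\Omega$.

Put $F=\psi^{-1}$ and fix $z_0\in\partial\Omega$. Given either a period $\tau$ of $\Omega$ or a period $\hat\tau$ of $\widehat\Omega$, define the other vector by $\psi(z_0+\tau)=\psi(z_0)+\hat\tau$. In both cases $\Omega$ and $\Omega-\tau$ coincide near $z_0$; in the second case this follows from $(*)$.

The antiholomorphic functions $p(z)^2$ and $p(z+\tau)^2$ both equal $\nu^2$ on the common boundary arc, so they agree near $z_0$. Hence the identities
$$\psi(z+\tau)=\psi(z)+\hat\tau,\qquad F(w+\hat\tau)=F(w)+\tau$$
hold on nonempty open subsets of $\Omega$ and $\widehat\Omega$ respectively.

The harmonic map $\psi|_\Omega$ and its inverse are real analytic. So the identity belonging to the domain assumed periodic holds throughout that domain. By the uniqueness in Lemma 1, it holds on $\mathbb C$, where the two identities are equivalent. This proves the conjugacy.

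Thus $\psi$ descends to a homeomorphism of the quotients, which preserves the number of boundary components there. It also preserves independence, since two translations are independent exactly when the quotient of the plane by them is compact. This completes the proof. ∎

## 5. Remarks

These remarks are not needed for the theorem.

**The other properties in [T2].** Corresponding boundary components are translates of each other by construction. By (9), $|\psi(a)-\psi(b)|\le|a-b|$. Since $B_q>I$, the inequality is strict for distinct $a,b\in\Omega$. The identity
$$|A_p\xi|^2+(p\cdot\xi)^2=\tfrac14(1+|p|^2)^2|\xi|^2$$
shows that $(\psi,u):\overline\Omega\to\mathbb R^3$ parametrizes the graph conformally, and is a smooth immersion up to the boundary. By (7), the Gauss map is horizontal along the boundary.

**Less regular boundaries.** Smoothness of $\partial\widehat\Omega$ is implicit in [T2]. No new solutions appear if one assumes only that $\partial\widehat\Omega$ is $C^1$ and that $\nabla v(w)\cdot\nu(w_0)\to\pm\infty$ as $w\to w_0$, for each boundary point $w_0$.

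To see this, use the chart $\gamma(s)+r\nu(w_0)$ in Step 2. Formula (8) shows that a primitive of $\beta$ extends continuously to the boundary, with tangential derivative zero at $w_0$. Since $w_0$ is arbitrary, its boundary values are locally constant. We then obtain $F$, $\Omega$ and $u$ as before.

Smoothness follows from the reflection argument of [T1, Proposition 1], which runs as follows. Let $f$ map a half-disc conformally onto a small one-sided neighbourhood in $\Omega$ of a boundary point, sending the diameter to an arc where $u=c$. The harmonic functions $u\circ f-c$ and $\log|2u_z\circ f|$ vanish on the diameter, so they reflect across it. Hence $f'=(u\circ f)_\zeta/(u_z\circ f)$ extends holomorphically. It does not vanish on the diameter, because $u-c$, like $v-c$, has one sign near the arc. So $\partial\Omega$ is analytic and $(\Omega,u)$ solves (V). As in Step 3, $(\widehat\Omega,v)$ is its image, and therefore solves (M).
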